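# Quicksort With Equal Keys, To Second Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wild showed that median-of-$k$ Quicksort with fat-pivot partitioning uses asymptotically $\alpha_k n\mathcal H$ comparisons on inputs of growing entropy $\mathcal H$ in which every value occurs $\Omega(n^\varepsilon)$ times. We determine what lies below this leading term, for every multiset. We express the linear term of the mean as a sum of local contributions, bound its coefficient between $-\frac12\log_2k-O(1)$ and $1$ (apart from sampling and base-case costs), and show that both bounds are essentially attained. We also prove exponential tails and a limit law. With samples of size $\sqrt n$, Quicksort uses $n\mathcal H+O(n)$ comparisons. This is optimal up to $O(n)$ for log-concave distributions on at most $n$ values. In general it exceeds the optimum by at most $n\log_2(\mathcal H+1)+O(n)$, and that excess occurs.

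## 1 Introduction

Few algorithms are understood as well as Quicksort on distinct keys. With the median of $k$ elements as pivot, it makes $\alpha_k n\operatorname{ld}n+O(n)$ comparisons on average, where
$$\alpha_k=\frac{\ln 2}{H_{k+1}-H_{(k+1)/2}} .$$
The linear term is known as well, and the fluctuations have a limit law [15, 16, 17].

Much less is known when keys repeat. Sedgewick and Bentley [19] observed that for $k=1$, fat-pivot (three-way) Quicksort needs at most $\alpha_1n\mathcal H+n$ comparisons on average for any multiset of entropy $\mathcal H$. They conjectured that sampling brings the factor $\alpha_1\approx1.39$ arbitrarily close to $1$. Wild [20] proved this for i.i.d. inputs with many duplicates, with an error term $O((\mathcal H^{1-\delta}+1)n)$.

Our results contain the conjecture for all multisets, but our subject is the next term. Since $\mathcal H$ is often small, that term is a substantial part of the cost. It depends on the order of the multiplicities, and it is also the scale of the fluctuations.

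We then ask the strongest form of the question: with growing samples, is Quicksort within $O(n)$ of the best comparison sort on every multiset? The answer is no, and we find the largest possible excess up to $O(n)$. This requires correcting the lower bound stated in [20].

**Methods.** We view Quicksort as a process that cuts the set of partial sums of the multiplicities at random. A version of the entropy built from harmonic numbers accounts for every step exactly, up to one charge per key. A coupling shows that this charge hardly depends on distant keys. The lower bound for log-concave distributions is a coding argument.

**Outline.** Sections 2–4 give preliminaries, input models and earlier work. Section 5 states the results. Sections 6–10 analyze Quicksort, and Section 11 treats arbitrary sorting methods. Section 12 assembles the proofs, and Section 13 concludes.

## 2 Preliminaries

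### 2.1 Notation

We write $\operatorname{ld}=\log_2$, $H_m$ for the harmonic numbers, $\gamma$ for Euler's constant, and $\mathcal H(q)=\sum_v q_v\operatorname{ld}(1/q_v)$. A *profile* $x=(x_1,\dots,x_u)$ lists the positive multiplicities of the keys $1<\dots<u$. Its size is $n=\sum_v x_v$, and $\mathcal H(x)$ means $\mathcal H(x/n)$.

Throughout, $k=2t+1$ and $\mu=H_{k+1}-H_{t+1}$, so $\alpha_k=\ln2/\mu$. The number $\mu$ is the sum of the first $k+1$ terms of the alternating harmonic series. Hence $\mu\ge\frac12$ and $0<\ln2-\mu\le1/k$. We let $\Pi$ denote a $\mathrm{Beta}(t+1,t+1)$ variable.

Constants in $O(\cdot)$ are **absolute**. The letter $K$ denotes constants that depend only on $k$ and may change from line to line.

### 2.2 Reference Version of Fat-Pivot Quicksort

We use the algorithm of [20]. A list of length $m<k$ is a *leaf* and is sorted by Insertionsort. Otherwise the algorithm performs a *step* of size $m$:

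1. It finds the median of the first $k$ elements with $O(k)$ comparisons, leaving the list unchanged.
2. It compares all $m$ elements with this pivot.
3. It recurses on the strictly smaller and on the strictly larger elements, keeping their order.

All comparisons are ternary. Let $C$ be their total number and $P$ the number made in partitioning (item 2). There are at most $u$ steps and $u$ nonempty leaves, so $0\le C-P\le Ku$.

The variant Quicksort$^*$ chooses $k$, in a step of size $m$, as the largest odd integer not exceeding $\sqrt m$. Its total cost is $C^*$.

### 2.3 Two Known Inequalities

*Hoeffding's inequality* [9]. If at most a fraction $\frac12-\eta$ of a population is marked, then a sample of size $k$ drawn without replacement has a marked majority with probability at most $e^{-2k\eta^2}$.

*The Klartag–Lehec inequality* ([11]; for $\mathbb Z^n$, [8, Thm. 1.2]). Let $f_1,\dots,f_4:\mathbb Z^n\to[0,\infty)$ satisfy
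$$f_1(y)f_2(z)\le f_3\big(\lfloor\tfrac{y+z}2\rfloor\big)\,f_4\big(\lceil\tfrac{y+z}2\rceil\big)$$
for all $y,z$, with rounding done coordinatewise. Then $\sum f_1\sum f_2\le\sum f_3\sum f_4$.

### 2.4 Properties of the Harmonic Entropy

Put
$$g(m)=H_1+\dots+H_m=(m+1)(H_{m+1}-1),\qquad \Phi(x)=g(n)-\sum_v g(x_v).$$
The function $g$ is convex with $g(0)=0$, so it is superadditive and $\Phi\ge0$. Let
$$\psi(m)=g(m)-m\ln m-(\gamma-1)m=O(\log(m+1)).$$

**Lemma 2.1 (Harmonic Entropy).** We have
$$\Phi(x)-n\mathcal H(x)\ln2=\psi(n)-\sum_v\psi(x_v)\in[-2n,0].$$

*Proof.* The identity is immediate. The second difference of $g$ at $m$ is $1/(m+1)$, and that of $m\ln m$ is at least as large. So $\psi$ is concave with $\psi(0)=0$, hence subadditive. The lower bound follows from $|g(m)-m\ln m|\le m$. ∎

For integers $p,p'\ge1$ and $B\sim\mathrm{Beta}(p,p')$, the logarithmic beta integral gives
$$F(p,p'):=\mathbb E[-B\ln B-(1-B)\ln(1-B)]=H_{p+p'}-\frac{pH_p+p'H_{p'}}{p+p'} .$$
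Thus $F(t+1,t+1)=\mu$, and
$$g(i+j+1)-g(i)-g(j)=(i+j+2)\,F(i+1,j+1).\tag{1}$$

**Lemma 2.2 (Beta Mixtures).** Let $R$ be the $p$-th smallest element of a uniformly random $(p+p'-1)$-subset of $\{1,\dots,m\}$. Then the mixture $\mathrm{Beta}(R,m+1-R)$ equals $\mathrm{Beta}(p,p')$. Consequently, $F(p,p')\le\mu$ whenever $p+p'\le k+1$.

*Proof.* Take $m$ independent uniform numbers. The $p$-th smallest of the first $p+p'-1$ is $\mathrm{Beta}(p,p')$. Given its overall rank $R$, it is $\mathrm{Beta}(R,m+1-R)$, because ranks and order statistics are independent.

With $m=k$ we get $F(p,p')=\mathbb E\,F(R,k+1-R)$. This is at most $F(t+1,t+1)$, since $r\mapsto rH_r$ is convex. ∎

## 3 Input Models

In the *multiset model*, the input is a uniformly random arrangement of the profile $x$. We write $C_x$, $P_x$ and $C^*_x$ for the costs.

In the *i.i.d. model*, the elements $U_1,\dots,U_n$ are drawn independently from a positive probability vector $q=(q_1,\dots,q_u)$. We write $C_{n,q}$ and $C^*_{n,q}$ for the costs. Given its profile $X$ (with zeros deleted), such an input follows the multiset model. Moreover,
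$$0\le n\mathcal H(q)-\mathbb E[n\mathcal H(X)]\le u\operatorname{ld}e .\tag{2}$$
Indeed, the difference is $n$ times the expected Kullback–Leibler divergence of $X/n$ from $q$. That divergence is at most $\operatorname{ld}e$ times the $\chi^2$-divergence, whose mean is $(u-1)/n$.

We write $\mathrm{OPT}(x)$ and $\mathrm{OPT}(n,q)$ for the least expected number of ternary comparisons of any correct sorting method, which may be tailored to $x$ or $q$.

## 4 Previous Work

**Multiset sorting.** Munro and Spira [14] gave methods with $n\mathcal H+O(n)$ comparisons. Lower bounds of the form $n\mathcal H-n\operatorname{ld}\mathcal H-O(n)$ are due to Dobkin and Munro and to Fischer, who also obtained the upper bound $n\mathcal H+n-u$; see the table in [7].

Wild [20, Thm. 10.1], adapting an argument of Munro and Raman [13], states that $\mathrm{OPT}(n,q)\ge n\mathcal H(q)-n\operatorname{ld}e-o(n)$ when $u=O(n^\nu)$ with $\nu<1$. We show in Section 11.1 that this statement is false. The leading-order optimality claimed in his main theorem is unaffected.

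**Quicksort on multisets.** Sedgewick [18] computed the exact mean for $k=1$. The entropy bound for this case appears in [2, 19].

The closest work is Wild's main theorem [20, Thm. 5.1]. If $k$ is fixed, $\min_v nq_v=\Omega(n^\varepsilon)$ and $\delta<2/(k+5)$, then $\mathbb E\,C_{n,q}$ differs from $\alpha_kn\mathcal H$ by at most a constant times $(\mathcal H^{1-\delta}+1)n$. We borrow his idea of matching the cost recurrence with the grouping property of the entropy, which for distinct keys goes back to van Emden [6].

Samples of size $\sqrt m$ were studied for distinct keys by Martínez and Roura [12]. Growing samples are used for multiple selection in [10].

**Search trees.** Bayer [3] bounded the cost of binary search trees from below by $\mathcal H-\operatorname{ld}\mathcal H-O(1)$. Allen [1] showed that common near-optimal trees need not be within an additive constant of the optimum. Our extremal examples carry these phenomena over to sorting.

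## 5 New Results

The *cut set* of $x$ is $S(x)=\{0,x_1,x_1+x_2,\dots,n\}$. Key $v$ corresponds to a gap of length $x_v$ in this set.

We call $(x,v)$ and $(x',v')$ *$s$-similar* if $x_v=x'_{v'}=w$ and the following holds. After both cut sets are translated so that the key becomes the gap $(0,w)$, they agree on the window
$$W_s=[-s,w+s].$$

We measure the roughness of $q$ by $\tau(q)=\sum_{v\in\mathbb Z}|q_{v+1}-q_v|$, where $q_v=0$ outside $\{1,\dots,u\}$. For unimodal $q$, $\tau(q)=2\max_v q_v$.

**Theorem 5.1 (Main Result).** Let $k$ be odd.

**(a) Bounds, uniform in $k$.** For every profile $x$,
$$\mathbb E\,P_x\le\alpha_kn\mathcal H(x)+n,\qquad \mathbb E\,C_x\ge\alpha_kn\mathcal H(x)-\big(\tfrac12\operatorname{ld}k+O(1)\big)n .$$
The first bound is attained when $u=1$ and $n\ge k$. For each $k\ge3$ there are arbitrarily large profiles, with $u$ fixed, such that
$$\mathbb E\,C_x\le\alpha_kn\mathcal H(x)-\big(\tfrac12\operatorname{ld}k-\tfrac12\operatorname{ld}\operatorname{ld}k-O(1)\big)n .$$

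**(b) Linear term.** There are $\theta=\theta_k\in(0,1)$ and a function $\varphi$ with $|\varphi|\le K$, defined in (5), such that for every profile
$$\mathbb E\,C_x=\alpha_kn\mathcal H(x)+\sum_v x_v\,\varphi(x,v)\pm O(\log(n+1)).$$
The function is local: if $(x,v)$ and $(x',v')$ are $s$-similar, then
$$|\varphi(x,v)-\varphi(x',v')|\le K(1+s/x_v)^{-\theta}.$$

**(c) Slowly varying distributions.** There is a continuous function $\beta_k:[0,\infty]\to\mathbb R$ such that, for every sequence $q=q^{(n)}$ with $\tau(q)\to0$,
$$\mathbb E\,C_{n,q}=n\sum_v q_v\Big(\alpha_k\operatorname{ld}\frac1{q_v+1/n}+\beta_k(nq_v)\Big)+o(n).$$
If also $u=o(n)$, then $\mathbb E\,C_{n,q}=\alpha_kn\mathcal H(q)+\beta_k(\infty)\,n+o(n)$.

**(d) Fluctuations.** For every profile and every $z\ge0$,
$$\mathbb P\big[|C_x-\mathbb E\,C_x|\ge zn\big]\le Ke^{-z/K}.$$
If $n\to\infty$ and $S(x)/n$ converges in Hausdorff distance to a compact set $\Omega$, then $(C_x-\mathbb E\,C_x)/n$ converges in distribution to a law that depends only on $\Omega$ and $k$. If $\max_v x_v=o(n)$, this is the limit law for distinct keys.

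By (2), parts (a) and (b) transfer to the i.i.d. model with an extra error $O(u)$. This is $o(n)$ under the hypothesis of [20].

Part (c) covers every unimodal family with $\max_v q_v\to0$, such as uniform distributions, binomial distributions of growing variance, and Zipf laws with exponent at most $1$. In part (d), every sequence of profiles has a subsequence along which $S(x)/n$ converges.

**Theorem 5.2 (Distance From Optimality).**

**(a)** For every profile, $\mathbb E\,C^*_x\le n\mathcal H(x)+n+O(\sqrt{un})$.

**(b)** For every profile,
$$\mathbb E\,C^*_x-\mathrm{OPT}(x)\le n\operatorname{ld}(\mathcal H(x)+1)+O(n).$$
There are profiles of arbitrarily large entropy for which this difference is at least $n\operatorname{ld}\mathcal H(x)-4n$.

**(c)** If $u\le n$ and $q_v^2\ge q_{v-1}q_{v+1}$ for all $v$, then $\mathbb E\,C^*_{n,q}\le\mathrm{OPT}(n,q)+O(n)$.

**Why the previous approach stops short.** The induction in [20] distinguishes distributions with and without a key of probability at least $\varepsilon$. Balancing the two cases costs a power of $\mathcal H$. We instead keep the exact discrepancy of each step and charge it to the pivot. Each key is a pivot at most once, so the discrepancies do not accumulate.

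## 6 Quicksort and Cut Sets

Give equal elements distinct ranks at random. The input is then a uniformly random permutation. In a step of size $m$, the rank $R$ of the sample median satisfies
$$\mathbb P[R=r]=\binom{r-1}t\binom{m-r}t\Big/\binom mk .\tag{3}$$

The step *cuts* the cut set at distance $R-\frac12$ from its left end. The gap containing the cut is the pivot key, and the two parts are the cut sets of the subproblems. The event $R=r$ is invariant under relabeling the elements within either subproblem. Hence, given $R$, the two sublists are independent and uniformly arranged.

We write $a$, $w$, $b$ for the numbers of elements smaller than, equal to, and larger than the pivot.

**Lemma 6.1 (Step Sizes).**

(a) We have $\mathbb P[R=r]\le k/m$. If $m\ge2k$, then $\mathbb P[R=r]\le2\sqrt k/m$.

(b) We have $\mathbb E[a^2+b^2]\le\frac23m^2$.

(c) Let $M_0>M_1>\cdots$ be the sizes of the steps that involve a fixed key. For every $s>0$, the expected number of them in $[s,2s)$ is at most $12$. Hence
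$$\mathbb E\sum_{M_j\ge s}M_j^{-1}\le\frac{24}s,\qquad \mathbb E\sum_{M_j\ge s}M_j^{-1/2}\le\frac{41}{\sqrt s}.$$

Parts (b) and (c) also hold for Quicksort$^*$.

*Proof.* (a) Rank $r$ is sampled with probability $k/m$. For $m\ge2k$, the AM–GM inequality bounds (3) by
$$\frac km\binom{2t}t4^{-t}\prod_{l=0}^{t-1}\Big(1+\frac1{m-2-2l}\Big)\le\frac km\cdot\frac1{\sqrt k}\cdot\sqrt e .$$

(b) Apply Lemma 2.2 to the function $B(1-B)$. This gives
$$\frac{\mathbb E[R(m+1-R)]}{(m+1)(m+2)}=\frac{t+1}{2(2t+3)}\ge\frac16 .$$
Now use $a^2+b^2\le(R-1)^2+(m-R)^2=m^2+1-2R(m+1-R)$.

(c) By (b), from the first $j$ with $M_j<2s$ onward, the squares $M_j^2$ have expected sum at most $3\cdot4s^2$. This gives the count. Summing over the ranges $[2^is,2^{i+1}s)$ gives the rest. ∎

## 7 Entropy Bounds

For a step, define
$$\Delta=g(m)-g(a)-g(w)-g(b),\qquad G=g(m)-g(R-1)-g(m-R).$$
The quantities $\Delta$ telescope:
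$$\sum_{\text{steps}}\Delta+\sum_{\text{leaves }y}\Phi(y)=\Phi(x).\tag{4}$$

**Lemma 7.1 (One Step).** For every subproblem of size $m\ge k$,
$$\mathbb E\,G=\mu(m+1),\qquad \mathbb E\,\Delta\ge\mu\,\mathbb E[m-w],\qquad -2w\le\Delta-G\le w\ln\frac mw+w .$$

*Proof.* The first claim follows from (1) and Lemma 2.2.

Write $R-1=a+i$ and $m-R=b+j$, so that $i+j+1=w$. Then
$$\Delta-G=[g(a+i)-g(a)]+[g(b+j)-g(b)]-g(w).$$
This is at most $wH_m-(wH_w-w)\le w\ln(m/w)+w$. By superadditivity and (1), it is at least $-(w+1)F(i+1,j+1)\ge-2w$.

Now condition on the pivot key and on the numbers of sample elements smaller than, equal to, and larger than it. The equal ones form a uniform $(p+p'-1)$-subset of the $w$ copies, and the median is the $p$-th of them, for some $p,p'\le t+1$. By Lemma 2.2, the conditional mean of $F(i+1,j+1)$ is $F(p,p')\le\mu$. Therefore $\mathbb E\,\Delta\ge\mu(m+1)-\mu\,\mathbb E[w+1]$. ∎

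**Lemma 7.2 (Upper Bounds).** We have $\mathbb E\,P_x\le\alpha_kn\mathcal H(x)+n$ and $\mathbb E\,C_x^*\le n\mathcal H(x)+n+O(\sqrt{un})$.

*Proof.* Lemma 7.1, equation (4) and Lemma 2.1 give
$$\mu\,\mathbb E\sum_{\text{steps}}(m-w)\le\Phi(x)\le n\mathcal H(x)\ln2 .$$
Since $\sum_{\text{steps}}w\le n$, the first bound follows.

In Quicksort$^*$, a step has $k\ge\sqrt m/3$. Hence $\ln2\cdot\mathbb E[m-w]\le\mathbb E\,\Delta+3\sqrt m$, and selecting the pivot costs $O(\sqrt m)$. By Lemma 6.1(c) with $s=x_v$,
$$\mathbb E\sum_{\text{steps}}\sqrt m=\sum_v x_v\,\mathbb E\sum_{\text{steps involving }v}m^{-1/2}\le41\sum_v\sqrt{x_v}\le41\sqrt{un}.\qquad∎$$

**Lemma 7.3 (Lower Bound).** We have $\mathbb E\,C_x\ge\alpha_kn\mathcal H(x)-\frac12n\operatorname{ld}k-O(n)$.

*Proof.* Lemma 7.1 and (4) give
$$\mu\,\mathbb E\,P_x\ge\Phi(x)-\mathbb E\sum_{\text{leaves}}\Phi(y)-\mathbb E\sum_{\text{steps}}w\ln\frac mw-O(n).$$
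We use
$$w\ln\frac mw\le\frac w2\ln k+w\ln^+\frac m{w\sqrt k}.$$
The first terms sum to at most $\frac12n\ln k$. The second terms have expected sum $O(n)$, as we check in two cases.

* For $m<2k$, the term is at most $m$. These sizes have expected sum at most $12n$, by Lemma 6.1(c) with $s=k$.
* For $m\ge2k$, fix a key of multiplicity $w$ and put $s=w\sqrt k$. A step of size $M_j$ chooses it with probability at most $2s/M_j$. Since $\ln z\le\sqrt z$, the key contributes at most $2w\,\mathbb E\sum_{M_j\ge s}\sqrt{s/M_j}\le82w$.

On a leaf $y$ of size $m$, Insertionsort makes at least one comparison per inversion, hence at least $\frac14\sum_v y_v(m-y_v)$ on average. We have
$$\frac1\mu\ln\frac m{y_v}\le2\ln(1+m-y_v)\le\frac{m-y_v}4+3,$$
so this average is at least $\Phi(y)/\mu-3m$. Adding the leaf costs and applying Lemma 2.1 proves the claim, because $(\alpha_k-1)\operatorname{ld}k=O(1)$. ∎

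**Layered distributions.** Take the complete binary search tree with levels $0,\dots,d-1$, and give each key on level $i$ probability $2^{-i}/d$. The entropy is $\mathcal H=\frac{d-1}2+\operatorname{ld}d\le d$. The mean search cost in this tree is $\frac{d+1}2=\mathcal H-\operatorname{ld}d+1$.

**Lemma 7.4 (Tightness).** Let $k\ge3$ and $d=\lfloor\sqrt{k/(2\ln k)}\rfloor$. If $x/n$ is the layered distribution, then $\mathbb E\,C_x\le(\mathcal H-\operatorname{ld}d+4)n+K$.

*Proof.* Call a step *intact* if every step above it chose the root of the corresponding subtree. The intact steps have total size at most $n(d+1)/2$.

In each subtree, the root is centered and has relative weight at least $1/d$. By Hoeffding's inequality, an intact step misses the root with probability at most $2e^{-k/(2d^2)}\le2/k$. After a miss at size $m$, Lemma 7.2 bounds the expected partitioning cost below that step by $(\alpha_kd+1)m\le3dm$. Hence
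$$\mathbb E\,P_x\le\frac{d+1}2\Big(1+\frac{6d}k\Big)n\le\Big(\frac{d+1}2+3\Big)n .$$
Finally, $C-P\le Ku\le K$. ∎

## 8 The Linear Term Is Local

Follow one key, placed at the gap $(0,w)$, through the recursion. The cut sets containing it form a Markov chain. Its *final state* is either the leaf containing the key, or the subproblem in which the key is the pivot together with the cut.

**Lemma 8.1 (Forgetting).** There is $\theta\in(0,\frac12)$, depending only on $k$, such that the final states of $s$-similar keys have total variation distance at most $K(1+s/w)^{-2\theta}$.

*Proof.* We use a coupling of Doeblin's type. Fix $w$. For integers $s\ge1$, let $\delta(s)$ be the supremum of the distance over all $s$-similar pairs, and put $\delta(0)=1$.

Let $s\ge16kw$, and take two cut sets with the same intersection $T$ with $W_s$. We make one attempt to merge the two chains. We stop at the first failure.

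*Phase 1.* Run each chain while its size exceeds $288ks$. The attempt fails if a cut falls in $W_s$. By Lemma 6.1, this has probability at most $3ks\cdot24/(288ks)=\frac14$ for each chain.

*Phase 2.* Both sizes are now at most $288ks$. By (3) and $\binom yt\ge(y/t)^t$, every cut position at distance at least $s/8$ from both ends has probability at least $1/(Ks)$. There are two cases for the left side.

* If $T$ has a point in $[-s,-s/2]$, both chains make one step. We couple them so that, with probability at least $1/K$, they cut at the same position in $[-3s/8,-s/8]$.
* Otherwise, each chain that has a point left of $-s$ makes one independent step. With probability at least $1/K$, all these cuts fall in $[-7s/8,-5s/8]$.

Any other outcome is a failure. After a success, the two sets agree on $(-\infty,w+s]$. We then treat the right side in the same way. Altogether the chains reach the same state with probability at least some $p_0>0$ that depends only on $k$.

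*The effect of a failure.* Let $\rho$ be the largest integer in $[0,s]$ such that no cut of the attempt lies in $W_\rho$. Put $\rho=0$ if there is no such integer. If $\rho\ge1$, the stopped chains are $\rho$-similar. By the Markov property, the distance between the final states is at most $\mathbb E[\mathbf 1_{\text{fail}}\,\delta(\rho)]$.

Every step of the attempt has size at least $s/2$. So Lemma 6.1 gives
$$\mathbb P[\rho<y]\le96k(w+2y)/s\qquad(y=1,\dots,s).$$
Thus $Y=(s+w)/(\rho+w)\ge1$ satisfies $\mathbb P[Y>z]\le K/z$. We can therefore choose $\theta>0$, depending only on $k$, with $\mathbb E[Y^{2\theta}-1]\le p_0/2$.

*Conclusion.* Fix $N$ and put $Q=\max_{0\le s\le N}\delta(s)(1+s/w)^{2\theta}$. For $16kw\le s\le N$,
$$\delta(s)(1+s/w)^{2\theta}\le Q\,\sup\mathbb E[\mathbf 1_{\text{fail}}Y^{2\theta}]\le(1-p_0/2)\,Q ,$$
where the supremum is over $s$-similar pairs. So the maximum is attained at some $s<16kw$, and $Q\le1+16k$ for every $N$. ∎

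We now give each key a charge $\chi_v$ that depends only on its final state.

* If $v$ is the pivot of a step, put $\chi_v=(G-\Delta)/\mu-1+\sigma$. Here $\sigma$ is the expected cost of selecting the median, given the subproblem and the cut.
* If $v$ ends in a leaf $y$ of size $m$, put $\chi_v=\frac{x_v}m\big(\mathbb E\,C_y-\Phi(y)/\mu\big)$.

Define
$$\varphi(x,v)=\frac{\mathbb E\,\chi_v-\psi(x_v)/\mu}{x_v}.\tag{5}$$

**Proposition 8.2.** Theorem 5.1(b) holds, and $\mathbb E[(\chi_v/x_v)^2]\le K$.

*Proof.* Since $m=\mathbb E\,G/\mu-1$ in every step, equation (4) and Lemma 2.1 give the exact identity
$$\mathbb E\,C_x=\frac{\Phi(x)}\mu+\sum_v\mathbb E\,\chi_v=\alpha_kn\mathcal H(x)+\sum_v x_v\varphi(x,v)+\frac{\psi(n)}\mu .$$

Let $N_v$ be the size of the final subproblem of $v$. Lemma 7.1 gives $|\chi_v|/x_v\le K(1+\ln(N_v/x_v))$. Lemma 6.1 gives $\mathbb P[N_v\ge zx_v]\le24k/z$ for $z\ge k$. This proves the moment bound, and hence $|\varphi|\le K$.

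For locality, couple the two final states optimally, and apply Cauchy–Schwarz and Lemma 8.1. ∎

## 9 Fluctuations

We follow the martingale and exponential-moment arguments of Régnier [15] and Rösler [16]. Locality takes the place of the explicit formula for the mean that is available for distinct keys.

**Lemma 9.1 (Tails).** We have $\mathbb P[|C_x-\mathbb E\,C_x|\ge zn]\le Ke^{-z/K}$. In particular, $\operatorname{Var}C_x\le Kn^2$.

*Proof.* Since $0\le C-P\le Kn$, it suffices to treat $P$. For a step splitting $y$ into $y'$ and $y''$, put
$$\zeta=m+\mathbb E\,P_{y'}+\mathbb E\,P_{y''}-\mathbb E\,P_y .$$
It has mean zero. By Lemmas 7.2 and 7.3, $|\mathbb E\,P_y-\alpha_km\mathcal H(y)|\le Km$. The grouping property of the entropy then gives $|\zeta|\le K_0m$ for some $K_0=K_0(k)$.

We show by induction on $m$ that
$$\mathbb E\,e^{\lambda(P_y-\mathbb EP_y)}\le e^{12K_0^2\lambda^2m^2}\qquad\text{whenever }K_0|\lambda|m\le\tfrac1{12}.$$
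Leaves are trivial. For a step we need $\mathbb E\,e^\eta\le1$, where
$$\eta=\lambda\zeta-12K_0^2\lambda^2(m^2-a^2-b^2).$$
We have $|\eta|\le2K_0|\lambda|m\le1$, and Lemma 6.1(b) gives $\mathbb E\,\eta\le-4K_0^2\lambda^2m^2$. Hence $\mathbb E\,e^\eta\le1+\mathbb E\,\eta+\mathbb E\,\eta^2\le1$. Markov's inequality completes the proof. ∎

For the rest of this section, let $n\to\infty$ and $S(x)/n\to\Omega$. By (3), $R/n$ converges in distribution to $\Pi$, and we realize this convergence almost surely.

Since $\Omega$ has countably many gaps, $\Pi$ almost surely either lies inside a gap or is a limit of points of $\Omega$ from both sides. In both cases the two rescaled parts converge to $\Omega\cap[0,\Pi]$ and $\Omega\cap[\Pi,1]$.

Iterating, the rescaled recursion tree converges almost surely, to any fixed depth, to a *limit tree*. In the limit tree, each set is cut at an independent $\mathrm{Beta}(t+1,t+1)$ fraction of its convex hull. One-point sets correspond to subproblems of size $o(n)$ and are not cut further.

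**Lemma 9.2 (Large Keys).** If the rescaled gap of $v=v_n$ converges to a gap of $\Omega$, then $\varphi(x,v)$ converges to a limit that depends only on $\Omega$ and that gap.

*Proof.* In the limit tree, each step involving the gap hits it with probability bounded away from $0$. So it is almost surely hit at a finite depth. At that step,
$$G-\Delta=g(a)+g(w)+g(b)-g(R-1)-g(m-R).$$
The arguments have signed sum $1$, and they converge after division by $n$. By the expansion of $g$ in Section 2.4, $\chi_v/x_v$ converges almost surely. The moment bound of Proposition 8.2 gives convergence of the means. Also $\psi(x_v)/x_v\to0$. ∎

**Proposition 9.3 (Limit Law).** The convergence claims of Theorem 5.1(d) hold.

*Proof.* For a step splitting $y$ into $y'$ and $y''$, put $\xi=m+\mathbb E\,C_{y'}+\mathbb E\,C_{y''}-\mathbb E\,C_y$. By Proposition 8.2,
$$\xi=m-\alpha_km\,\mathcal H\big(\tfrac am,\tfrac wm,\tfrac bm\big)+\sum_v y_v\big(\varphi'_v-\varphi(y,v)\big)\pm O(\log n).$$
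Here $\varphi'_v$ is the value of $\varphi$ in the subproblem containing $v$, and $\varphi'_v=0$ for the pivot.

Fix $\varepsilon\in(0,1)$ that is not the length of a gap of $\Omega$. Consider the keys with $y_v\le\varepsilon n$. Those within distance $\sqrt\varepsilon\,n$ of the cut have total multiplicity at most $4\sqrt\varepsilon\,n$. The others are $\sqrt\varepsilon\,n$-similar before and after the step. So together these keys contribute at most $K\varepsilon^{\theta/2}n$ to the sum in absolute value.

Lemma 9.2 applies to each of the remaining keys, of which there are at most $1/\varepsilon$. Letting $\varepsilon\to0$ shows that $\xi/n$ converges almost surely to a function of the limit tree.

Let $Z_{n,j}$ be the sum of $\xi/n$ over the steps of depth less than $j$, and let $Z_j$ be its limit. Up to an error $K2^j$, the quantity $C_x-\mathbb E\,C_x-nZ_{n,j}$ is the sum of the centered costs of the subproblems at depth $j$. These are conditionally independent. By Lemmas 9.1 and 6.1(b), their sum has variance at most $K(2/3)^jn^2$.

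It follows that $(Z_j)$ converges in $L^2$ to some $Z$, and that $(C_x-\mathbb E\,C_x)/n$ converges to $Z$ in distribution. If $\max_v x_v=o(n)$, then $\Omega=[0,1]$, exactly as for distinct keys. ∎

## 10 Slowly Varying Distributions

**Proposition 10.1.** Theorem 5.1(c) holds.

*Proof.* Put $V=U_1$, $\Lambda=nq_V$ and
$$Y=\alpha_k\operatorname{ld}\frac{1+\Lambda}{X_V}+\varphi(X,V).$$
By Proposition 8.2 and exchangeability,
$$\frac1n\mathbb E\,C_{n,q}=\alpha_k\sum_v q_v\operatorname{ld}\frac1{q_v+1/n}+\mathbb E\,Y+o(1).$$

Given $V$, the variable $X_V-1$ is $\mathrm{Bin}(n-1,q_V)$. So $\mathbb E[X_V\mid V]\le1+\Lambda$ and $\mathbb E[1/X_V\mid V]\le\min(1,1/\Lambda)$. Jensen's inequality gives
$$0\le\mathbb E\Big[\operatorname{ld}\frac{1+\Lambda}{X_V}\,\Big|\,V\Big]\le\operatorname{ld}\frac{1+\Lambda}{\max(1,\Lambda)}.\tag{6}$$
In particular, $\mathbb E[Y\mid V]$ is bounded.

*Keys that are not rare.* Call $v$ *regular* if $|q_{v+j}/q_v-1|\le\tau^{1/4}$ for all $|j|\le\tau^{-1/4}$. The largest of these deviations at $v=V$ has mean at most $2\tau^{3/4}$. So $V$ is regular with probability at least $1-2\sqrt\tau$.

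Take regular keys $v=v_n$ with $nq_v\to\lambda\in(0,\infty]$, and condition on $V=v$. Let $X^{(\ell)}$ be the profile restricted to the keys $v-\ell,\dots,v+\ell$.

* If $\lambda<\infty$, its entries converge in distribution to independent $\mathrm{Poisson}(\lambda)$ variables, with $1$ added at the center.
* If $\lambda=\infty$, its entries tend to infinity and their ratios tend to $1$ in probability, so Lemma 9.2 applies.

In both cases $\mathbb E\,\varphi(X^{(\ell)},v)$ has a limit that depends only on $\lambda$ and $\ell$. By locality,
$$\lim_{\ell\to\infty}\limsup_{n\to\infty}\mathbb E\,|\varphi(X,v)-\varphi(X^{(\ell)},v)|=0 .$$
The mean of the logarithmic term also converges, by uniform integrability if $\lambda<\infty$ and by (6) otherwise. Hence $\mathbb E[Y\mid V=v]$ converges to a limit $\beta_k(\lambda)$ that depends only on $\lambda$.

Uniform distributions realize every $\lambda$, so a diagonal argument shows that $\beta_k$ is continuous on $(0,\infty]$. By compactness, for each $\varepsilon>0$, the difference $\mathbb E[Y\mid V=v]-\beta_k(nq_v)$ tends to $0$ uniformly over regular keys with $nq_v\ge\varepsilon$.

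*Rare keys.* Let $\beta_k(0)$ be the limit of $\varphi$ at the middle key of the profile $(1,\dots,1)$ as its length grows. The limit exists by locality.

A *run* is a maximal interval of keys with $nq_v\le2\varepsilon$. At most $1+n\tau/\varepsilon=o(n)$ runs contain a key with $nq_v<\varepsilon$. In expectation, at most $2\varepsilon n$ elements in runs have a duplicate.

An element with $nq_v<\varepsilon$ is $s$-similar to the middle of a long all-ones profile, unless it is within $s$ ranks of such a duplicate or of an end of its run. The expected number of exceptions is at most $(2s+1)(2\varepsilon n+o(n))$. Taking $s=\lceil\varepsilon^{-1/2}\rceil$ and using (6), we get
$$\big|\mathbb E[(Y-\beta_k(0))\mathbf 1_{\Lambda<\varepsilon}]\big|\le K\varepsilon^{\theta/2}+o(1).$$
Applied to uniform distributions, this shows that $\beta_k$ is continuous at $0$. Letting $\varepsilon\to0$ gives $\mathbb E\,Y=\mathbb E\,\beta_k(\Lambda)+o(1)$, which is the first claim.

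If $u=o(n)$, then $\mathbb P[\Lambda\le z]\le zu/n\to0$ for each $z$. Also $\sum_v q_v\operatorname{ld}(1+1/(nq_v))=O(u/n)$. This gives the second claim. ∎

The constant $\beta_k(\infty)$ is determined by a scalar recurrence. Let $T_0=0$ and
$$T_u=u+2\sum_{j<u}\mathbb P[j<u\Pi<j+1]\,T_j .$$
For the uniform distribution with fixed $u$, we have $\mathbb E\,C_{n,q}/n\to T_u/u$. Letting $u$ grow slowly gives
$$\beta_k(\infty)=\lim_{u\to\infty}\big(T_u/u-\alpha_k\operatorname{ld}u\big).$$
For example, $\beta_1(\infty)=2\gamma-3$.

## 11 Lower Bounds For Sorting

We may assume that a sorting method is deterministic and never compares elements already known to be equal. It then sees fewer than $n$ outcomes "=".

### 11.1 Arbitrary Multisets

The following bound is known in essence (Section 4). We include a short proof for the average case.

**Lemma 11.1.** We have $\mathrm{OPT}(x)\ge n\mathcal H-n\operatorname{ld}(\mathcal H+1)-3n$, where $\mathcal H=\mathcal H(x)$.

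*Proof.* Let the expected cost be $cn$. We may assume $c<\mathcal H$. In the decision tree, give each edge "=" the weight $p=1/(\mathcal H+1)$ and every other edge the weight $(1-p)/2$. The products of the weights along root-to-leaf paths sum to at most $1$.

The $n!/\prod_v x_v!\ge2^{n\mathcal H}e^{-n}$ arrangements reach distinct leaves. By Gibbs' inequality,
$$\mathcal H-\operatorname{ld}e\le c\operatorname{ld}\frac2{1-p}+\operatorname{ld}\frac1p\le c+\operatorname{ld}e+\operatorname{ld}(\mathcal H+1).\qquad∎$$

**Lemma 11.2 (Sorting With a Tree).** Fix $q$ and a binary search tree on its keys with mean search cost $A$. Then $\mathrm{OPT}(n,q)\le An+o(n)$. The same bound holds for $\mathrm{OPT}(nq)$ when $nq$ is integral.

*Proof.* Sort the first $\lceil\sqrt n\rceil$ elements. If they contain exactly $u$ values, arrange these as in the tree and search for all other elements. If they do not, or if a search fails, run Mergesort. On the given input distributions, the fallback has probability exponentially small in $\sqrt n$. ∎

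For the layered distributions, $A\le\mathcal H-\operatorname{ld}\mathcal H+1$. So Lemma 11.1 is tight up to $O(n)$.

For $d=6$, that is $u=63$, we get $A=3.5$, whereas $\mathcal H-\operatorname{ld}e>3.64$. This refutes [20, Thm. 10.1]. The reduction there treats a comparison of two possibly equal keys as a comparison of distinct keys, although it has a third outcome.

**Lemma 11.3 (Median Pivots Can Lose).** There are profiles of arbitrarily large entropy with
$$\mathbb E\,C_x^*-\mathrm{OPT}(x)\ge n\operatorname{ld}\mathcal H(x)-4n .$$

*Proof.* We represent keys by intervals that tile $[0,1]$, with lengths as probabilities. A *dyadic interval* has the form $[i2^{-h},(i+1)2^{-h}]$.

*A cheap tree.* Fix $L\ge4$ and start with $J=[0,1]$. Remove from $J$ a dyadic interval that contains its midpoint and has length in $(|J|/(2L),|J|/L]$. This is the root key. Recurse on the two remaining pieces, to depth $N$.

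The removed lengths do not increase along a path. So each final piece can be tiled by at most $L$ dyadic keys of the last removed length. Give these keys any search tree. The final pieces have total length at most $(1-1/(2L))^N$, so their internal contributions to the entropy and to the search cost vanish as $N\to\infty$.

Consider a split whose key has relative length $\omega$. Both pieces have relative length at most $\frac12$, so the entropy of the split lies between $1+\omega(\operatorname{ld}L-1)$ and $\operatorname{ld}3$. Summing over all split intervals $J$, we have
$$A=\sum|J|+o(1),\qquad \sum|J|\,\omega_J=1-o(1),\qquad L-o(1)\le\sum|J|\le2L .$$
For large $N$ it follows that $L-1\le\mathcal H\le4L$ and
$$A\le\mathcal H-\operatorname{ld}L+2\le\mathcal H-\operatorname{ld}\mathcal H+4 .$$

*Misleading the median.* The keys are also the leaves of a finite tree obtained by repeatedly halving $[0,1]$. At the midpoint of each inner node of depth $h$ of that tree, insert a new key of weight $\varepsilon4^{-h}$, with $\varepsilon$ rational, and renormalize.

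Each new key outweighs the total of the new keys in either half below it. So each of its two sides carries strictly less than half of the weight of its node.

Let $n\to\infty$ with this distribution fixed. By Hoeffding's inequality, Quicksort$^*$ chooses all these midpoint keys with probability tending to $1$. An old key of length $2^{-h}$ then takes part in $h+1$ steps. Thus $\mathbb E\,C_x^*/n\ge\mathcal H+1-o(1)$, as $n\to\infty$ and then $\varepsilon\to0$.

Attaching the new keys at the bottom of the cheap tree gives $\mathrm{OPT}(x)/n\le A+o(1)$, by Lemma 11.2. The entropy changes by $o(1)$, and the claim follows. ∎

### 11.2 Log-Concave Distributions

The savings above come from many balanced comparisons that each have a small chance of equality. For log-concave distributions, such comparisons are scarce.

**Theorem 11.4.** If $u\le n$ and $q$ is log-concave, then $\mathrm{OPT}(n,q)\ge n\mathcal H(q)-O(n)$.

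*Proof.* Consider a comparison of $U_e$ with $U_f$, and condition on all earlier outcomes. Put $D=U_e-U_f$ and $p=\mathbb P[D=0]$.

*Step 1: if $p>0$, then $\mathbb E|D|\le2/p$.* We first show that $D$ is log-concave, in analogy with the Daykin–Daykin–Paterson inequality [5].

The conditional law $\pi$ of the input is proportional to $\prod_i q_{y_i}$ on a set defined by constraints of the forms $y_i=y_j$ and $y_i\ge y_j+1$. This set is closed under rounded midpoints. Log-concavity of $q$ therefore gives
$$\pi(y)\pi(z)\le\pi\big(\lfloor\tfrac{y+z}2\rfloor\big)\,\pi\big(\lceil\tfrac{y+z}2\rceil\big).$$
If $y$ and $z$ have $D=i-1$ and $D=i+1$, then both rounded midpoints have $D=i$. The Klartag–Lehec inequality yields
$$\mathbb P[D=i-1]\,\mathbb P[D=i+1]\le\mathbb P[D=i]^2 .$$
Taking midpoints also shows that the support of $D$ is an interval.

Hence $\mathbb P[D=i\mid D\ge i]$ is nondecreasing on the support, and it is at least $p$ for $i\ge0$. So $\mathbb P[D\ge i]\le(1-p)^i$. The same holds for $-D$, which proves the claim.

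*Step 2: counting comparisons.* For $j\ge1$, say that a comparison has *class $j$* if $2^{-j}<p\le2^{1-j}$ and each outcome has conditional probability at most $\frac45$. Let $N_j$ be the number of such comparisons. We show that $\mathbb E\,N_j=O(jn)$.

Regard the class-$j$ comparisons as edges on the $n$ elements. At most $n-1$ of them join two previously disconnected components. Let $\mathbf D\in\mathbb Z^{n-1}$ list the differences $D$ on these edges in order, padded with zeros.

Each fixed $\mathbf z\in\mathbb Z^{n-1}$ gives a rule for predicting every class-$j$ outcome from the past. The rule pretends that $\mathbf z$ lists the differences on the joining edges, and adds them with signs along the path between the two compared elements.

Let $Z_{\mathbf z}=(5/4)^{N_j}$ if all these predictions are correct, and $Z_{\mathbf z}=0$ otherwise. Each prediction is correct with conditional probability at most $\frac45$, so $\mathbb E\,Z_{\mathbf z}\le1$. The rule for $\mathbf z=\mathbf D$ is always correct. Hence, for any probability distribution $Q$ on $\mathbb Z^{n-1}$,
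$$\mathbb E\big[Q(\mathbf D)(5/4)^{N_j}\big]\le\sum_{\mathbf z}Q(\mathbf z)\,\mathbb E\,Z_{\mathbf z}\le1 .$$

Let $Q$ be the product distribution whose factors are proportional to $2^{-|z|/2^j}$. Each factor gives mass at least $2^{-j-2}$ to $0$. By Jensen's inequality and Step 1,
$$\operatorname{ld}(5/4)\,\mathbb E\,N_j\le\mathbb E[-\operatorname{ld}Q(\mathbf D)]\le n(j+2)+2^{-j}\cdot n2^{j+1}=n(j+4).$$

*Step 3: information.* The outcomes and the vector of multiplicities together determine the input. There are at most $\binom{n+u-1}n\le4^n$ such vectors. So the sequence of outcomes has entropy at least $n\mathcal H(q)-2n$.

A comparison without a class has $p=0$ or an outcome of probability above $\frac45$. In both cases its conditional entropy is at most $1$. A comparison of class $j$ has conditional entropy at most $1+\mathcal H(p,1-p)=1+O(j2^{-j})$. The chain rule, applied to an optimal method, gives
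$$n\mathcal H(q)-2n\le\mathrm{OPT}(n,q)+\sum_{j\ge1}O(j2^{-j})\,\mathbb E\,N_j=\mathrm{OPT}(n,q)+O(n).\qquad∎$$

## 12 Proof of Main Results

*Proof of Theorem 5.1.* Part (a) follows from Lemmas 7.2–7.4, since $\operatorname{ld}d=\frac12\operatorname{ld}k-\frac12\operatorname{ld}\operatorname{ld}k\pm O(1)$ in Lemma 7.4. For $u=1$ and $n\ge k$ there is a single step, of cost $n$. Part (b) is Proposition 8.2, and part (c) is Proposition 10.1. Part (d) consists of Lemma 9.1 and Proposition 9.3. ∎

*Proof of Theorem 5.2.* Part (a) is in Lemma 7.2. Since $u\le n$, it gives $\mathbb E\,C_x^*\le n\mathcal H(x)+O(n)$. Together with Lemmas 11.1 and 11.3, this yields (b). Together with (2) and Theorem 11.4, it yields (c). ∎

## 13 Conclusion

With equal keys, the entropy gives the leading term of Quicksort's cost. The linear term is governed by the multiplicities near each key, and the fluctuations by the keys that make up a constant fraction of the input. With growing samples, found by linear-time selection [4], Quicksort is optimal up to $O(n)$ on log-concave inputs, but not on all multisets.

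**Extensions and Future Directions.** Three questions remain open.

* The smallest linear coefficient is $-\frac12\operatorname{ld}k$ only up to an additive $\frac12\operatorname{ld}\operatorname{ld}k+O(1)$. We have not closed this gap.
* We have no closed form for $\beta_k$ when $k\ge3$.
* We have not determined $\mathrm{OPT}(x)$ up to $O(n)$ for general profiles, nor whether some pivot rule other than the median attains it.
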